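\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{{\cal P}}
\newcommand{\head}[1]{\medskip{\it #1} $-$}

\begin{document}

\begin{center}
{\Large\bf Mobile Solitons in a Fully Quantum Peierls Chain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize
\begin{center}{\bf Abstract}\end{center}
A Peierls-distorted chain is expected to carry kinks that behave as particles. We prove this for the chain with exponential electron-phonon coupling, treating both ions and electrons quantum mechanically and allowing a Hubbard interaction. The oscillators have to be confined, since otherwise the energy is unbounded below. For all non-trivial couplings and every sufficiently wide confining interval, the kinks between the two dimerised vacua form isolated bands with analytic dispersion, uniformly in the length of the chain. These solitons have a finite effective mass and a sharp fermion number $\pm\frac12$ per spin, and their wave packets move ballistically under the exact dynamics.}

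\bigskip

A half-filled chain can lower its energy by making its bonds alternately short and long \cite{PEI}. There are two ways of doing so, and a domain wall can join one pattern to the other. Su, Schrieffer and Heeger (SSH) \cite{SSH} predicted that this wall is a mobile particle, either charged and spinless or neutral with spin $\frac12$. It is the lattice counterpart of the soliton of Jackiw and Rebbi \cite{JR}.

Most of what has been proved about this picture concerns classical ions. Their optimal configurations have period two \cite{KL,LN}. Static kinks exist \cite{GS} and approach the two vacua exponentially fast \cite{GKS}. With quantum ions, dimerisation has been studied by renormalisation-group and Monte Carlo methods \cite{FH}, and the ground state of a finite system is known to be a spin singlet under general conditions \cite{FL}. Long-range order has been proved in related models \cite{MOT,FG}. None of these theorems produces a moving soliton. The closest rigorous result is that of Datta and Kennedy \cite{DK} for strongly anisotropic spin-$\frac12$ antiferromagnets. They force a kink into a ring of odd length, and show that its dispersion is not constant by computing it to first order in a convergent expansion.

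Marletto and Rasetti \cite{MR} proposed to obtain distortion and solitons from a single Hamiltonian, with the exponential coupling of \cite{MORA}. Their treatment is semiclassical. They average the Hamiltonian over staggered coherent states, replace its generators by $q$-deformed ones, and infer the motion of a trial kink from an expansion to first order in time.

In this paper we construct the vacua and the solitons of that model, with confined oscillators, without any of these approximations. The main difficulty is that a kink moves by a tunnelling of ions which does not appear at leading order in our expansion, so the criterion of \cite{DK} cannot be checked by direct calculation. We use the positivity of the imaginary-time evolution instead. It shows that the band has a unique, non-degenerate minimum.

\head{The model Hamiltonian and its confinement} On a ring of $L$ sites let
$$
H=\sum_j\Bigl[\tfrac12(p_j^2+u_j^2)+U\rho_{j\uparrow}\rho_{j\downarrow}-t_jK_j\Bigr],\qquad
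K_j=\sum_{\sigma}\bigl(f^\dagger_{j+1,\sigma}f_{j\sigma}+{\rm h.c.}\bigr),
$$
where $\rho_{j\sigma}=f^\dagger_{j\sigma}f_{j\sigma}-\frac12$, $U\in\mathbb R$, and
$$
t_j=T\exp\bigl(\zeta(u_{j+1}-u_j)+\kappa(p_{j+1}-p_j)\bigr),\qquad T>0,\quad \lambda\doteq\sqrt{\zeta^2+\kappa^2}>0 .
$$
For $U=0$ this is the Hamiltonian of \cite{MR}, with its two exponentials combined. A rotation of phase space to $x_j=-(\zeta u_j+\kappa p_j)/\lambda$ gives
\begin{equation}
H=\sum_j(o_j-t_jK_j),\qquad o_j=\tfrac12(-\partial_j^2+x_j^2)+U\rho_{j\uparrow}\rho_{j\downarrow},\qquad t_j=Te^{\lambda(x_j-x_{j+1})}. \label{H}
\end{equation}

As it stands, $H$ has no ground state. Put two electrons in the bonding orbital of sites $0,1$, give the other sites definite occupations, and take coherent states centred at $x_0=-x_1=z$. The energy is $z^2-2Te^{2\lambda z+\lambda^2/2}+{\rm const}$, which tends to $-\infty$. We therefore restrict each $x_j$ to $(-a,a)$, with Dirichlet conditions. For $\kappa=0$ this is a bound on the displacement of the ions. The largest hopping amplitude is now $\Theta\doteq Te^{2\lambda a}$.

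We give the bond that closes the ring the sign $(-1)^{N_\sigma-1}$, where $N_\sigma$ is the number of electrons of spin $\sigma$. After a Jordan-Wigner transformation $H$ is then invariant under the translation $\tau$ by one site, operators on different sites commute, and $K_j$ has non-negative entries in the occupation basis. A local observable is a bounded operator on a fixed number of consecutive sites in this representation.

Fix any $T,\lambda,U$. We shall prove that there is an $a_0$ such that the following holds for all $a\ge a_0$ and all large $L$, with a number $e$ independent of $L$.

(I) {\sl Vacua.} For even $L$, exactly two eigenvalues of $H$ lie below $Le+c\,\Theta^{2/3}$, and both are $Le+O(e^{-cL})$. Their span has an orthonormal basis converging locally to two states $\omega_1,\omega_2$. These are exchanged by $\tau$, and $\omega_1(x_j)=(-1)^ja+O(1)$.

(II) {\sl Soliton bands.} For odd $L$, fix one of the four sectors $N_\sigma=L/2+\nu_\sigma$, $\nu_\sigma=\pm\frac12$. Its lowest $L$ eigenvalues are
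$$
Le+E(k)+O(e^{-cL}),\qquad k\in\tfrac{2\pi}{L}\mathbb Z_L,
$$
and a gap of at least $\frac12$ separates them from the others. The function $E$ is even, analytic and independent of $L$. The band has an orthonormal basis $w_n=\tau^{2n}w_0$, $n\in\mathbb Z_L$. At a distance $r\le L/2$ to the left (right) of site $2n$, the state $w_n$ agrees with $\omega_1$ ($\omega_2$) up to $O(e^{-cr})$.

(III) {\sl Fractional charge.} Fix a smooth even function $0\le g\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $1\le r<L/4$,
\begin{equation}
\Bigl\|\Bigl(\sum_{|j|<L/2}g(j/r)\,\rho_{j\sigma}-\nu_\sigma\Bigr)w_0\Bigr\|^2\le C/r . \label{charge}
\end{equation}

(IV) {\sl Finite mass.} For all $k$,
\begin{equation}
E(k)-E(0)\ge c_a(1-\cos k). \label{mass}
\end{equation}

(V) {\sl Propagation.} Let $\psi(t)=e^{-itH}\sum_nc_nw_n$, with $(c_n)$ a normalised sequence of finite support, and let $\hat c(k)=\sum_nc_ne^{-ikn}$. Let $O_j$ be the translate by $j$ sites of a local observable $O$. For every real $v$,
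\begin{equation}
\lim_{t\to\infty}\lim_{L\to\infty}\langle\psi(t),O_{2\lfloor vt\rfloor}\psi(t)\rangle
=\omega_1(O)\int_{E'>v}|\hat c|^2\frac{dk}{2\pi}+\omega_2(O)\int_{E'<v}|\hat c|^2\frac{dk}{2\pi}. \label{motion}
\end{equation}

Throughout, $C$ and $c$ are positive constants independent of $a$ and $L$, while $C_a$ and $c_a$ are positive and may depend on $a$ but not on $L$. We write $\ve=1/a$ and $\gamma=\Theta^{2/3}$.

\head{The isolated dimer} Consider $o_1+o_2-t_1K_1$ on two sites, with all electron numbers allowed. In terms of the distances from the walls, $y_1=a-x_1$ and $y_2=a+x_2$, we have $t_1=\Theta e^{-\lambda y}$ with $y=y_1+y_2$. The harmonic and Hubbard potentials are $O(a^2)=o(\gamma)$, and we omit them for the moment.

The matrix $K_1$ has the simple eigenvalue $2$. Its other eigenvalues are at most $1$ and give energies above $-\Theta$. For $K_1=2$, the substitution $y_i=\Theta^{-1/3}\eta_i$ turns the operator into
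$$
-2\Theta+\gamma\Bigl[-\tfrac12\Delta_\eta+2\Theta^{1/3}\bigl(1-e^{-\lambda\Theta^{-1/3}(\eta_1+\eta_2)}\bigr)\Bigr].
$$
As $a\to\infty$ the domain exhausts the quadrant and the potential tends locally uniformly to $2\lambda(\eta_1+\eta_2)$. It also exceeds $\min\{\lambda(\eta_1+\eta_2),\Theta^{1/3}\}$, so sequences of normalised states of bounded energy are precompact. By min-max, the two lowest eigenvalues of the bracket converge to those of a sum of two Dirichlet Airy operators, which are distinct.

Restoring the omitted potentials, we find a simple, real ground state $\varphi$ of energy $-2\mu$, with $\mu=\Theta-O(\gamma)$, and a gap of at least $c\gamma$. Being simple, $\varphi$ is an eigenvector of particle-hole conjugation and contains one electron of each spin.

Set $d=o_1+o_2-t_1K_1+2\mu\ge0$, and call the dimer {\sl stretched} in the region $F=\{y>1\}$. Since $K_1\le2$,
\begin{equation}
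d+C\gamma\ge-\tfrac12\Delta+2\Theta(1-e^{-\lambda y}). \label{d1}
\end{equation}
We claim that
\begin{equation}
\Theta\|\one_F\psi\|^2+\|\one_F\nabla\psi\|^2\le C\langle\psi,(d+1)\psi\rangle. \label{d2}
\end{equation}
It suffices to treat $\psi\perp\varphi$ and $\psi=\varphi$. The first case follows from (\ref{d1}) and the gap. For the second, take a fixed smooth function $\xi(y)$, equal to $0$ for $y\le\frac12$ and to $1$ for $y\ge1$. Since $d\varphi=0$, we have $\langle\xi\varphi,d\,\xi\varphi\rangle=\frac12\|\,|\nabla\xi|\varphi\|^2\le C$. By (\ref{d1}), the left side is at least $\frac12\|\nabla(\xi\varphi)\|^2+c\Theta\|\xi\varphi\|^2$. This proves (\ref{d2}).

\head{Labelling the dimers} To compare $H$ with a sum of commuting terms, we record the position of each ion in an auxiliary label $|\pm\rangle$, with projections $\pi_j^\pm$. This is a unitary variant of the usual localisation by a partition of unity \cite{CFKS}.

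Let $Z=[\frac a2-1,\frac a2]$. Choose a smooth angle $\theta(x)$, equal to $0$ to the left of $Z$ and to $\pi/2$ to its right, with $|\theta'|\le C$. Let $R_j$ be the rotation that takes $|-\rangle$ to $\cos\theta(x_j)|-\rangle+\sin\theta(x_j)|+\rangle$, and put $\Pi_j=R_j\pi_j^-R_j^{-1}$. Define
$$
\hat H=\sum_j\bigl[R_jo_jR_j^{-1}+1-\Pi_j-t_jK_j\Pi_j\Pi_{j+1}\bigr].
$$
This operator commutes with every $\Pi_j$. On the {\sl physical subspace}, where all $\Pi_j=1$, it is unitarily equivalent to $H$ through $\prod_jR_j$. Local observables are carried over by the same rotation, with unchanged support and norm.

Call $(j,j+1)$ a dimer when its labels are $(+,-)$. Two dimers cannot overlap. Let $\chi_j$ be the projection onto the label patterns in which $j$ is {\sl unpaired}, i.e., belongs to no dimer. We introduce a reference Hamiltonian $H_0=\sum_jh_j$ and a weight $M=\sum_jm_j$:
\begin{align*}
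h_j&=\pi_j^+\pi_{j+1}^-\,d_{j,j+1}+\chi_j\,(o_j+\pi_j^++\mu),\\
m_j&=\pi_j^+\pi_{j+1}^-\,d_{j,j+1}+\chi_j\bigl(1+\tfrac12(-\partial_j^2+x_j^2)+\Theta\chi_{j+1}\bigr).
\end{align*}
Both terms act on $[j-1,j+2]$. All the $h_j$ and $m_j$ commute, because at fixed labels they act on disjoint dimers and unpaired sites. Moreover $h_j$ and $m_j$ have the same kernel, and $1\le m_j\le2h_j$ on its complement. Notice that an isolated unpaired site has weight of order $1$, although its energy is of order $\Theta$. This will let us resolve the levels of a single kink.

For an interval $I$, let $H_I$ and $M_I$ be the sums of the terms with $[j-1,j+2]\subset I$. Let $P_I$ project onto their common kernel, and let $Q_I=1-P_I$.

By construction $\hat H+L\mu=H_0+\sum_jW_j$, where
$$
W_j=\bigl(R_jo_jR_j^{-1}-o_j\bigr)+\bigl(1-\Pi_j-\chi_j\pi_j^+\bigr)-t_jK_j\bigl(\Pi_j\Pi_{j+1}-\pi_j^+\pi_{j+1}^-\bigr).
$$
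We now show, term by term, that
\begin{equation}
\pm W_j\le C\ve\,(M_I+1),\qquad I=[j-2,j+3]. \label{small}
\end{equation}

If $x_j\in Z$, then either $j$ is unpaired and $x_j^2\ge ca^2$, or $j$ belongs to a stretched dimer. Hence, by (\ref{d2}), both $a^2\|\one_Z\psi\|^2$ and $\|\one_Z\partial_j\psi\|^2$ are at most $C\langle\psi,(M_I+1)\psi\rangle$. The expectation of the first term is bounded by $C\|\one_Z\psi\|(\|\one_Z\partial_j\psi\|+\|\one_Z\psi\|)$, so it obeys (\ref{small}).

The second term is a bounded matrix function of $x_j$. Outside $Z$ it is diagonal in the labels, and vanishes unless $j$ is unpaired with $x_j>a/2$ or belongs to a stretched dimer. Therefore
\begin{equation}
\pm(1-\Pi_j-\chi_j\pi_j^+)\le C\ve^2(M_I+1). \label{ghost}
\end{equation}

The third term vanishes when $x_j\ge\frac a2$ and $x_{j+1}\le\frac a2-1$. Let $\bar t$ be the scalar function equal to $0$ there and to $t_j$ elsewhere. The term is bounded pointwise by $2\bar t$, and $\bar t\le C\Theta e^{-\lambda a/2}$. We bound $\bar t$ for each pattern of labels.
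\begin{itemize}
\item If $j$ and $j+1$ are both unpaired, then $m_j\ge\Theta$.
\item Where either site belongs to a stretched dimer, (\ref{d2}) applies.
\item Where both belong to unstretched dimers, $\bar t=0$ if it is the same dimer, and $\bar t\le Ce^{-2\lambda a}$ otherwise.
\item Where one belongs to an unstretched dimer and the other is unpaired, with coordinate $x$, we have $\bar t\le Ce^{-\lambda(a-|x|)}\le C\ve^2(1+x^2)$.
\end{itemize}
This proves (\ref{small}).

\head{Dressing the vacua} The perturbation is small locally but extensive. We remove its action on the vacua by successive local unitary transformations. The method is that of Bravyi, Hastings and Michalakis \cite{BHM}, with energy-weighted norms as in \cite{DFPR}. We give the argument in full, since we need unbounded terms, two vacua and odd rings at once.

For a form $X$ acting on an interval $I$, put $|X|=\|(M_I+1)^{-1/2}X(M_I+1)^{-1/2}\|$. Enlarging $I$ does not increase this norm. An {\sl interaction} is the sum of all translates of terms $X_\ell$, where $X_\ell$ is assigned an interval of length $\ell$ (the whole ring if $\ell\ge L$). Its norm is $\|X\|_\alpha=\sum_\ell e^{\alpha\ell}|X_\ell|$.

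Call a Hermitian term on $J$ {\sl inert} if $X_\ell=Q_JX_\ell Q_J$. Then $\pm X_\ell\le2|X_\ell|M_J$. Its translates lying within an interval $I$, or within the whole ring, thus satisfy
\begin{equation}
\pm\sum_{\text{translates in }I}X_\ell\le2\ell\,|X_\ell|\,M_I. \label{inert}
\end{equation}

Suppose the Hamiltonian is a constant plus $H_0+D+W$, where $D$ and $W$ are interactions and all terms of $D$ of length at most $L/2+7$ are inert. Initially $D=0$ and $\ve_0\doteq\|W\|_2\le C\ve$, by (\ref{small}).

For $\ell\le L/2$, let $\bar W$ be the mean of $W_\ell$ and its translate by one site. This replacement leaves $W$ unchanged. Add three sites at each end of the support of $\bar W$, to obtain an interval $I$ of length $\ell+7$. The projection $P_I$ is the sum of two projections, one for each dimer pattern. On each of them the support of $\bar W$ is covered by dimers in the state $\varphi$, so $\bar W$ compresses to a number. The two numbers agree, because of the averaging. There are no cross terms, because the patterns differ in a label on which $\bar W$ does not act. Thus $P_I\bar WP_I=e_\ell P_I$, with $|e_\ell|\le|W_\ell|$, and
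$$
\bar W=e_\ell+Y+Q_I(\bar W-e_\ell)Q_I,\qquad Y=Q_I\bar WP_I+P_I\bar WQ_I .
$$
We add $Le_\ell$ to the constant and the inert term to $D$. The terms $W_\ell$ with $\ell>L/2$ are moved to $D$ unchanged, and are also assigned length $\ell+7$.

To cancel $Y$, set $A=H_I^{-1}Q_I\bar WP_I$ and $S_I=A-A^\dagger$. The $h_j$ and $m_j$ not contained in $I$ act outside the support of $\bar W$, so they commute with $A$. Consequently $[H_0,S_I]=Y$. Also $\|(M_I+1)^{1/2}S_I\|\le C|W_\ell|$, since $Q_I(M_I+1)\le4H_I$ and $M_IP_I=0$. As $M_J-M_I$ commutes with $S_I$, it follows that
$$
\|(M_J+1)^{1/2}S_I(M_J+1)^{-1/2}\|\le C|W_\ell|\qquad\text{for every }J\supset I.
$$
Hence $|[S_I,X]|\le C|W_\ell|\,|X|$ on any interval containing both terms.

From now on $S$ and $Y$ denote the sums over all lengths and translates. Conjugation by $e^S$ reproduces the assumed form of the Hamiltonian, with the new remainder
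\begin{equation}
W'=(e^{{\rm ad}S}-1)(D+W)-\sum_{p\ge1}\frac{({\rm ad}S)^pY}{(p+1)!}, \label{rem}
\end{equation}
where $D$ is the interaction before the step.

Two terms of lengths $\ell,\ell'$ overlap in at most $\ell+\ell'$ relative positions, and we assign their commutator the length $\ell+\ell'$. For $1\le\alpha-\delta<\alpha\le2$ this gives $\|[S,X]\|_{\alpha-\delta}\le C\delta^{-1}\|W\|_\alpha\|X\|_\alpha$. Applying it $p$ times, with $\delta/p$ in place of $\delta$, yields
\begin{equation}
\frac1{p!}\|({\rm ad}S)^pX\|_{\alpha-\delta}\le\bigl(C\|W\|_\alpha/\delta\bigr)^p\|X\|_\alpha. \label{ad}
\end{equation}

For the term $[S,D]$ of (\ref{rem}) we avoid the factor $1/\delta$. The terms of $D$ contained in $I$ are inert, so we first sum them by (\ref{inert}), and assign the commutator of the sum with $S_I$ to $I$ itself. Any other term of length $\ell'$ that meets $I$ contains one of its endpoints, which leaves at most $2\ell'$ positions. Therefore
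\begin{equation}
\|[S,D]\|_\alpha\le C\|W\|_\alpha\sum_\ell\ell e^{\alpha\ell}|D_\ell|. \label{SD}
\end{equation}

Put $\alpha_n=1+2^{-n}$ and $\ve_n=4^{-n}\ve_0$. Assume that $\|W\|_{\alpha_m}\le\ve_m$ after $m$ steps, for all $m\le n$. After $n$ steps the sum in (\ref{SD}), with $\alpha=\alpha_n$, is then at most $C\sum_{m<n}2^m\ve_m\le C\ve_0$. By (\ref{rem})--(\ref{SD}),
$$
\|W'\|_{\alpha_{n+1}}\le C\bigl[\ve_0\ve_n+\ve_0(2^n\ve_n)^2+2^n\ve_n^2\bigr]\le\ve_{n+1},
$$
provided $a$ exceeds a threshold independent of $L$. The induction closes. At each $L$ the product of the operators $e^S$ converges, also on the form domain, to a unitary $\Gamma$ with
\begin{equation}
\Gamma\hat H\Gamma^\dagger=Le+O(e^{-cL})+H_0+D,\qquad\sum_\ell\ell e^\ell|D_\ell|\le C\ve. \label{normal}
\end{equation}
No step shortens a term, so the terms of length at most $L/2$ are independent of $L$. This accounts for the form of the constant in (\ref{normal}). Every $S_I$ is real and commutes with $N_\uparrow$, $N_\downarrow$ and particle-hole conjugation, and $\Gamma$ commutes with $\tau$.

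The estimate (\ref{ad}) holds equally for a single local operator $O$, with operator norms in place of $|\cdot|$. Since $\sum_n2^n\ve_n\le C\ve$, we obtain
\begin{equation}
\Gamma O\Gamma^\dagger=O+\sum_rO^{(r)},\qquad\sum_re^r\|O^{(r)}\|\le C\ve\|O\|. \label{obs}
\end{equation}
Here $O^{(r)}$ acts within distance $r$ of the support of $O$, and is independent of $L$ for $r\le L/2$.

\head{Proving Peierls distortion} Let $L$ be even. The kernel of $H_0$ is spanned by two products of $\varphi$'s: $\Omega_1$, with dimers $(2i,2i+1)$, and $\Omega_2=\tau\Omega_1$. On its complement $H_0\ge c\gamma$. By (\ref{inert}) the inert part of $D$ is bounded by $C\ve H_0$, and by (\ref{normal}) the rest is bounded by $Ce^{-L/2}(H_0+1)$. Min-max gives the spectrum stated in (I) for $\hat H$. It also shows that the spectral projection $\cP$ of $H_0+D$ onto the two lowest levels is within $Ce^{-cL}$ of the projection $\cP_0$ onto $\Omega_1,\Omega_2$.

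These levels are physical. Indeed (\ref{ghost}) gives $\|(1-\Pi_j)\cP_0\|\le C\ve$, and then (\ref{obs}) gives
\begin{equation}
\|(1-\Pi_j)\,\Gamma^\dagger\cP\Gamma\|\le C\ve+\|\cP-\cP_0\|<1. \label{phys}
\end{equation}
The two factors are commuting projections, so their product is zero.

By (\ref{obs}) the limits $\omega_i(O)=\lim_L\langle\Omega_i,\Gamma O\Gamma^\dagger\Omega_i\rangle$ exist. They differ from the expectations in $\Omega_i$ by at most $C\ve\|O\|$. Taking $O=x_j$ and using (\ref{d2}) completes the proof of (I). Particle-hole symmetry also gives $\omega_i(\rho_{j\sigma})=0$.

\head{The soliton band} Let $L$ be odd, and fix the sector $(\nu_\uparrow,\nu_\downarrow)$. The number of unpaired sites is now odd, and $H_0$ has $L$ ground states $\Phi_n=\tau^{2n}\Phi_0$. In $\Phi_0$, site $0$ is unpaired, with label $-$, occupations $\rho_{0\sigma}=\nu_\sigma$ and its oscillator in the ground state. The other sites form dimers in the state $\varphi$. The energy is
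$$
E_*=\mu+\tfrac12+U\nu_\uparrow\nu_\downarrow+O(\ve).
$$
For $|n|<L/2$, the labels of $\Phi_n$ and $\Phi_0$ differ on exactly $2|n|$ sites.

Changing the unpaired label costs $1$, exciting its oscillator costs at least $1-o(1)$, and all other excitations cost at least $c\gamma$. The gap of $H_0$ is therefore at least $\frac34$. Furthermore $M\le C(H_0-E_*+1)$. With one unpaired site this holds because $M\le H_0-\mu+C$. With three or more, it holds because $M\le2H_0\le4(H_0-E_*)$.

Let $D(z)$ be the interaction with terms $z^\ell D_\ell$. By (\ref{inert}) and (\ref{normal}), and since $L\le2\ell$ for the terms that are not inert,
\begin{equation}
\bigl\|(H_0-E_*+1)^{-1/2}D(z)(H_0-E_*+1)^{-1/2}\bigr\|\le C\ve\qquad(|z|\le2). \label{rel}
\end{equation}
Hence $H_0+D$ has $L$ eigenvalues within $C\ve$ of $E_*$, and no others below $E_*+\frac34-C\ve$. The Neumann series for the resolvent of $H_0+D(z)$ converges on the circle of radius $\frac38$ about $E_*$. Its contour integral is a projection $\cP(z)$, analytic in $z$ and within $C\ve$ of the projection $\cP_0$ onto the $\Phi_n$. The argument (\ref{phys}) applies again, so the band is physical. It has the real orthonormal basis
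$$
w_n=\Gamma^\dagger\tilde w_n(1),\qquad\tilde w_n(z)=\cP(z)\bigl(\cP_0\cP(z)\cP_0\bigr)^{-1/2}\Phi_n .
$$

We next localise these vectors. By Cauchy's estimate, the coefficient of $z^r$ in $\tilde w_0(z)$ has norm at most $C2^{-r}$. It is obtained by applying to $\Phi_0$ functions of $H_0$ and terms of $D$ whose lengths add up to $r$. Consider a vector equal to the dimers of $\Phi_0$ outside an interval about $0$, and arbitrary inside. Functions of $H_0$ preserve this form. An inert term of length $\ell$ annihilates the vector unless it meets the interval, and otherwise extends the interval by at most $2\ell$ on each side. A term that is not inert has $\ell>L/2$, so such an extension covers the ring. Thus the coefficient of $z^r$ differs from $\Phi_0$ only in $[-2r,2r]$. It is independent of $L$ once $L>10r$.

The same expansion applies to $b_n=\langle\tilde w_n(1),(H_0+D)\tilde w_0(1)\rangle$, which is the value at $z=1$ of
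$$
\bigl\langle\Phi_n,(\cP_0\cP(z)\cP_0)^{-1/2}\,\cP_0\,(H_0+D(z))\,\tilde w_0(z)\bigr\rangle=E_*\delta_{n0}+O(\ve).
$$
Comparing labels, the coefficient of $z^r$ vanishes when $4r+1<2|n|$. Hence $|b_n-E_*\delta_{n0}|\le C\ve e^{-c|n|}$, and $b_n$ differs from its limit $b_n^\infty$ by $O(e^{-cL})$. The function
$$
E(k)=\sum_{n\in\mathbb Z}b_n^\infty e^{-ikn}=\mu+\tfrac12+U\nu_\uparrow\nu_\downarrow+O(\ve)
$$
is even and analytic, and gives the eigenvalues in (II).

We shall repeatedly {\sl truncate} both the series for $\tilde w_n$ and the series (\ref{obs}) at an order proportional to $r$, with error $O(e^{-cr})$. A truncated $\tilde w_n$ is a tensor product of one block around site $2n$ and of dimers elsewhere. An observable at distance $r$ from $2n$, truncated at order $r/10$, sees only the dimers of $\Omega_1$ on the left or of $\Omega_2$ on the right. This completes the proof of (II).

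The same product structure gives clustering. Let $X_1,\dots,X_p$ be single-site observables of norm at most $1$, with $X_1$ at distance at least $r$ from the others. After truncation at order $r/10$, no factor of the product meets both $X_1$ and one of the others. So, in any $w_n$,
\begin{equation}
|\langle X_1X_2\cdots X_p\rangle-\langle X_1\rangle\langle X_2\cdots X_p\rangle|\le C_pe^{-cr}. \label{cluster}
\end{equation}

\head{The fractional charge} Following Kivelson and Schrieffer \cite{KS}, who treated a static kink, we measure the charge with the smooth weights $g_j=g(j/r)$. In $w_0$ the sum $\sum_j\rho_{j\sigma}$ equals $\nu_\sigma$ exactly, and $\langle\rho_{j\sigma}\rangle=O(e^{-c|j|})$ by (II). The mean of $\sum_jg_j\rho_{j\sigma}$ is therefore $\nu_\sigma+O(e^{-cr})$. Since the total number does not fluctuate, the variance is
$$
-\tfrac12\sum_{i,j}(g_i-g_j)^2\bigl(\langle\rho_{i\sigma}\rho_{j\sigma}\rangle-\langle\rho_{i\sigma}\rangle\langle\rho_{j\sigma}\rangle\bigr).
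$$
Here $|g_i-g_j|\le C\,{\rm dist}(i,j)/r$, and one of $i,j$ must lie in $[-2r,2r]$. By (\ref{cluster}) the sum is $O(1/r)$, which proves (\ref{charge}). The soliton thus carries the excess electron number $\nu_\uparrow+\nu_\downarrow$ and the spin projection $\frac12(\nu_\uparrow-\nu_\downarrow)$. These take the values $(\pm1,0)$ and $(0,\pm\frac12)$ predicted in \cite{SSH}.

\head{The soliton mass} Nothing so far excludes a flat band, i.e., a pinned kink. To exclude it, we return to the Hamiltonian (\ref{H}) and regard vectors as functions of the $x_j$ and of the occupation numbers. By the Trotter formula $e^{-\beta H}$ preserves positivity, so the modulus of a ground state is a ground state \cite{RS}. Averaging over translations gives a non-negative, invariant ground state of the sector. It lies in the band, and is thus proportional to $\sum_nw_n$. After a common change of sign we may assume $\sum_nw_n\ge0$. We denote the ground-state energy by $E_0$. It corresponds to $k=0$, so $E(k)\ge E(0)$.

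We first show that different $w_n$ have almost disjoint supports:
\begin{equation}
\langle|w_0|,|w_n|\rangle\le C\min\{\ve^{1/2},|n|^{-3}\}\qquad(0<|n|<L/2). \label{overlap}
\end{equation}
By translation we may take $n>0$. Let $\Xi$ be the fraction of the sites $1\le j\le2n-1$ at which $(-1)^jx_j>0$. By (\ref{d2}) and (\ref{obs}), its mean is at most $C\ve$ in $w_0$ and at least $1-C\ve$ in $w_n$. Expand the $24$th central moment of $\Xi$ in either state. By (\ref{cluster}), a term with one index at distance at least $\sqrt n$ from all the others is $O(e^{-c\sqrt n})$. There are $O(n^{18})$ remaining terms, so the moment is $O(n^{18-24})$. By Markov's inequality, the probabilities of $\Xi\ge\frac12$ in $w_0$ and of $\Xi<\frac12$ in $w_n$ are both at most $C\min\{\ve,n^{-6}\}$. The Schwarz inequality on these two events gives (\ref{overlap}).

We now prove that a change of sign between neighbouring kink positions costs a definite energy. Let $(c_n)$ be a real sequence of finite support, not normalised, such that
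\begin{equation}
c_0=-1,\qquad c_1=1,\qquad|c_n|\le|2n-1|. \label{class}
\end{equation}
Take $L$ large, and let $\psi_\pm$ be the positive and negative parts of $\psi=\sum_nc_nw_n$. For $i=0,1$, with distances taken in $\mathbb Z_L$, put
$$
s_i=3\sum_{n\ne i}|n-i|\,|w_n|,\qquad v_i=(w_i-s_i)_+ .
$$
Then $\psi_-\ge v_0$ and $\psi_+\ge v_1$. From $\sum_nw_n\ge0$ we have $w_i\ge-s_i$, and so $|w_i-v_i|\le\min\{|w_i|,s_i\}$ pointwise. By (\ref{overlap}),
\begin{equation}
\|w_i-v_i\|^2\le\langle|w_i|,s_i\rangle\le C\ve^{1/6}. \label{close}
\end{equation}
Since $G=e^{-\beta(H-E_0)}$ is a positivity-preserving contraction,
\begin{equation}
\beta\langle\psi,(H-E_0)\psi\rangle\ge\langle|\psi|,G|\psi|\rangle-\langle\psi,G\psi\rangle=4\langle\psi_+,G\psi_-\rangle\ge4\langle v_1,Gv_0\rangle. \label{sign}
\end{equation}

It remains to bound the last expression below, uniformly in $L$. Remove the bonds $(-1,0)$ and $(2,3)$. This splits $H$ into $H_{\rm in}$, on the sites $0,1,2$, and $H_{\rm out}$. Let $E_{\rm out}$ be the lowest eigenvalue of $H_{\rm out}$ in the sector. The removed terms have norm at most $4\Theta$, so a product trial state and the lower bound on $H_{\rm in}$ give $|E_0-E_{\rm out}|\le C_a$. Since $w_0$ lies in the band, also $\langle w_0,(H_{\rm out}-E_{\rm out})w_0\rangle\le C_a$. The contraction $G_{\rm out}=e^{-\beta(H_{\rm out}-E_{\rm out})}$ therefore satisfies $\|(1-G_{\rm out})w_0\|^2\le C_a\beta$. We fix $\beta>0$, independently of $L$, so that this norm is at most $\frac1{10}$.

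The vectors $\Phi_0$ and $\Phi_1$ differ only in their factors on the sites $0,1,2$. By (\ref{ghost}) these factors are within $C\ve$ of physical vectors. Approximate the latter by real, bounded unit vectors $\phi_0,\phi_1$ with the same electron numbers and with compact support in $(-a,a)^3$, and let $B=|\phi_1\rangle\langle\phi_0|$. For a close enough approximation, (\ref{obs}) and $\|\tilde w_n(1)-\Phi_n\|\le C\ve$ give $\langle w_1,Bw_0\rangle\ge\frac9{10}$.

Write $X\succeq X'$ when $X-X'$ preserves positivity. By the Trotter formula, lowering hopping amplitudes or raising the potential can only lower the semigroup in this order. Since $t_j\ge t_{\min}=Te^{-2\lambda a}$, we get
$$
G\succeq c_a\,e^{-\beta H_{\rm in}}G_{\rm out},\qquad e^{-\beta H_{\rm in}}\succeq c_a\,e^{\beta\Delta/2}\,e^{\beta t_{\min}(K_0+K_1)}\succeq c_a'B .
$$
The last step uses two facts. The Dirichlet heat kernel is bounded below on compact subsets of the cube. The matrix $e^{\beta t_{\min}(K_0+K_1)}$ has positive entries between any two configurations of the three sites with equal electron numbers. By (\ref{close}), for large $a$,
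$$
\langle v_1,Gv_0\rangle\ge c_a\langle v_1,BG_{\rm out}v_0\rangle\ge c_a\bigl(\tfrac9{10}-\tfrac1{10}-C\ve^{1/12}\bigr)\ge\tfrac12c_a .
$$
Letting $L\to\infty$ in (\ref{sign}), we conclude that every sequence in the class (\ref{class}) obeys
\begin{equation}
\int_{-\pi}^\pi\bigl(E(k)-E(0)\bigr)|\hat c(k)|^2\,\frac{dk}{2\pi}\ge c_a. \label{cost}
\end{equation}

Two trial sequences now determine the minima of $E$. Put $g_n=g((n-\frac12)/r)$ and let $r\to\infty$.

If $E''(0)=0$, evenness gives $E(k)-E(0)\le C|1-e^{ik}|^4$. For $c_n=(2n-1)g_n$, the left side of (\ref{cost}) is then at most $C\sum_n|c_{n+1}-2c_n+c_{n-1}|^2=O(1/r)$, a contradiction.

If $E(k_0)=E(0)$ for some $0<k_0\le\pi$, then $E(k)-E(0)\le C|e^{ik}-e^{\pm ik_0}|^2$ for either sign. The sequence $c_n=g_n\sin(k_0(n-\frac12))/\sin(k_0/2)$ satisfies (\ref{class}), and is a fixed linear combination of $g_ne^{\pm ik_0n}$. The left side of (\ref{cost}) is then at most a constant times $\sum_n|g_{n+1}-g_n|^2=O(1/r)$, again a contradiction.

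Hence $k=0$ is the only minimum and $E''(0)>0$. This proves (\ref{mass}).

\head{The propagation of solitons} Let $O$ be a local observable at the origin, and put $O_{nm}=\lim_L\langle w_n,Ow_m\rangle$. The limit exists by truncation. Set $i(n)=1$ for $n>0$ and $i(n)=2$ otherwise. With $N=\max\{|n|,|m|\}$,
\begin{equation}
O_{nm}=\delta_{nm}\,\omega_{i(n)}(O)+O(e^{-cN}). \label{matrix}
\end{equation}
To see this for large $N$, truncate at order $N/100$. If $|n-m|\ge N/2$, the labels of $\Phi_n$ and $\Phi_m$ differ on at least $N$ sites. The two blocks and the observable cannot cover them all, so the truncated element vanishes. If $|n-m|<N/2$, both kinks lie on the same side of the origin, at distance at least $N$. The element then factorises into a vacuum expectation and the overlap of the two vectors. This gives (\ref{matrix}), whose error term is a Hilbert-Schmidt matrix.

At fixed $t$ and up to a common phase, the amplitudes of $\psi(t)$ converge in $\ell^2$, as $L\to\infty$, to the sequence $c_n(t)$ with Fourier transform $e^{-itE(k)}\hat c(k)$. For real $s$, Parseval's identity gives
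$$
\sum_ne^{isn/t}|c_n(t)|^2=\int e^{it[E(k)-E(k-s/t)]}\,\overline{\hat c(k)}\,\hat c(k-s/t)\frac{dk}{2\pi}\;\longrightarrow\;\int e^{isE'(k)}|\hat c(k)|^2\frac{dk}{2\pi}.
$$
Thus $n/t$ converges in distribution to $E'(k)$, with $k$ distributed according to $|\hat c|^2dk/2\pi$. By (\ref{mass}) the analytic function $E'$ is not constant, so this distribution has no atoms. In particular, the shifted sequence $c_{n+\lfloor vt\rfloor}(t)$ tends weakly to zero, and the Hilbert-Schmidt term in (\ref{matrix}) contributes nothing in the limit. The diagonal term gives (\ref{motion}).

Every soliton wave packet therefore carries the boundary between the two vacua along the chain. Its asymptotic velocity, $2E'(k)$ sites per unit time, is non-zero with probability one.

\head{In conclusion} The confined exponential electron-phonon chain has two gapped dimerised vacua and four kinds of soliton, with the reversed relation between spin and charge. Each kind forms an isolated analytic band, has finite mass and propagates ballistically. These are properties of the quantum Hamiltonian itself, and require neither coherent states nor a deformed algebra. They hold for all $T>0$, $\lambda>0$ and $U$, but the assumption of a wide confining interval places the chain in the strongly dimerised regime, and we have not estimated $a_0$ or $c_a$. The weakly dimerised chain with linear SSH coupling is not covered. There the outstanding task is to construct an isolated band of localised kinks, to which the positivity argument might then be applied.

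\end{document}
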